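\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\Cm}{C_{\mathfrak m}}
\newcommand{\E}{\mathcal E}

\begin{document}

\begin{center}
{\Large\textbf{Extremal Pinwheels of Cylinders:\\[.2cm] Configuration $\Cm$ and Its Relatives}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Ogievetsky and Shlosman proved that their configuration $\Cm$ of six equal cylinders touching the unit ball is a strict local maximum of the radius. We include $\Cm$ in an explicit sequence $C^{(n)}$ of configurations of $2n$ cylinders, the best pinwheels. We prove that $C^{(n)}$ is a strict local maximum among all configurations if and only if $2n=6$, $8$ or $10$. We also prove that $\Cm$ is the unique global maximum among all configurations of six cylinders with a symmetry of order three. Its global maximality without any symmetry assumption remains open.
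\end{abstract}

\tableofcontents

\section{Introduction}

Let $R_N$ be the largest common radius of $N$ non-overlapping infinite cylinders touching the unit ball. Its study goes back to Kuperberg \cite{K}. Firsching \cite{F} found that $R_6>1$. Ogievetsky and Shlosman \cite{OS1} then constructed a configuration $\Cm$ of six cylinders of radius
\[
r_{\mathfrak m}=\tfrac18\bigl(3+\sqrt{33}\bigr)\approx1.09307
\]
and conjectured that $R_6=r_{\mathfrak m}$. The main theorem of \cite{OS2} says that $\Cm$ is a strict local maximum, modulo rotations.

Since then, Mati\'c and Radoi\v ci\'c \cite{MR} have proved that $R_7<1$, and Mati\'c, Radoi\v ci\'c and Spomer \cite{MRS} that $R_4=1+\sqrt2$. Glazyrin \cite{G} has proved that $R_6<1.252$; he lists the conjecture on $\Cm$ as open.

As in \cite{OS1}, we replace each cylinder by its generator tangent to the unit sphere. For a configuration $\mathbf m$ of tangent lines, $D(\mathbf m)$ denotes the least distance between two of them. The corresponding radius is $D/(2-D)$. For example, $D(\Cm)=\sqrt{12/11}$.

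The configuration $\Cm$ was found in a three-parameter family with dihedral symmetry. The same family exists for $2n$ lines, and for every $n\ge3$ it improves on the ring of parallel cylinders \cite[Section 6]{OS1}. Following \cite{MRS}, we call its members \emph{pinwheels}.

In this paper we find the best pinwheel $C^{(n)}$ for every $n\ge3$, and we determine the exact range in which the theorem of \cite{OS2} holds for it. The configuration $C^{(n)}$ is a strict local maximum in the space of all $2n$-tuples of tangent lines for $n=3,4,5$. It is not a local maximum for any $n\ge6$. The case $n=3$ is the theorem of \cite{OS2}, whose proof used computer algebra; the argument here can be followed by hand.

We also obtain a global result for six cylinders: no other configuration with a symmetry of order three is as good as $\Cm$. We do not prove the full conjecture $R_6=r_{\mathfrak m}$.

The local result uses the second-order test of \cite{OS2}, so the task is to compute one quadratic form in $2n-2$ variables. We do this by expanding an auxiliary function in two ways, and then splitting the form into Fourier modes. The second mode changes sign between $n=5$ and $n=6$.

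Section \ref{manifold} sets up coordinates. Section \ref{critical} defines $C^{(n)}$ and states the results. Section \ref{symmetric} proves the global result. The quadratic form is computed in Section \ref{second}, and its sign is determined in Section \ref{local}.

\section{Configuration manifold}\label{manifold}

We identify $\mathbb R^3$ with the imaginary quaternions; quaternions are also used for this problem in \cite{MRS}. A unit quaternion $Q$, taken up to sign, defines the oriented tangent line with point of tangency $x$, direction $\xi$ and moment $\nu=x\times\xi$ given by
\[
x=Q\qi\bar Q,\qquad \xi=Q\qj\bar Q,\qquad \nu=Q\qk\bar Q .
\]
The \emph{relative position} of two lines $Q,Q'$ is $g=\bar QQ'$. We write it as
\begin{equation}\label{hopf}
g=g_0+g_1\qi+g_2\qj+g_3\qk=\cos\gamma\,e^{\qj\alpha}+\sin\gamma\,e^{\qj\varphi}\qk .
\end{equation}
Thus $g_0+ig_2=\cos\gamma\,e^{i\alpha}$ and $g_3+ig_1=\sin\gamma\,e^{i\varphi}$. The matrix of the rotation $g$ gives
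\begin{equation}\label{entries}
\xi\cdot\xi'=\cos2\gamma,\quad \nu\cdot\xi'=\sin2\gamma\sin(\alpha+\varphi),\quad \nu'\cdot\xi=\sin2\gamma\sin(\alpha-\varphi).
\end{equation}
The distance between non-parallel lines is $d=|\nu\cdot\xi'+\nu'\cdot\xi|/|\xi\times\xi'|$. Hence
\begin{equation}\label{dist}
d=|\sin(\alpha+\varphi)+\sin(\alpha-\varphi)|=2|\sin\alpha\cos\varphi| .
\end{equation}
If $\sin\gamma=0$, then $d=2|\sin\alpha|$. We record three consequences.

\begin{lemma}\label{basic}
{\rm (i)} If $d\ge2\sin a$ with $0<a<\pi/2$, then $g_2^2\cos^2a\ge g_0^2\sin^2a$.

{\rm (ii)} If $d>1$ and the lines are not parallel, then $(\nu\cdot\xi')(\nu'\cdot\xi)>0$ and $\sin^2\varphi<\sin^2\alpha$.

{\rm (iii)} If $g=\cos\vartheta+\sin\vartheta\,(X\qi+Y\qj+Z\qk)$ with $\sin\vartheta\ne0$ and $0<Y<1$, then
\[
\frac{d^2}4=\frac{Y^2}{Y^2+\cot^2\vartheta}\cdot\frac{Z^2}{1-Y^2}.
\]
\end{lemma}

\begin{proof}
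Part (i) is trivial if $\cos\gamma=0$, and otherwise follows from $d\le2|\sin\alpha|$. In (ii), the two sines in the middle of (\ref{dist}) must have the same sign, and their product is $\sin^2\alpha-\sin^2\varphi$. Part (iii) is (\ref{dist}).
\end{proof}

We shall multiply quaternions of the form (\ref{hopf}). If $q$ and $q'$ have angles $(\gamma,\alpha,\eta)$ and $(\gamma',\alpha',\eta')$, then $g=qq'$ satisfies
\begin{equation}\label{product}
\begin{aligned}
g_0+ig_2&=\cos\gamma\cos\gamma'\,e^{i(\alpha+\alpha')}-\sin\gamma\sin\gamma'\,e^{i(\eta-\eta')},\\
g_3+ig_1&=\cos\gamma\sin\gamma'\,e^{i(\alpha+\eta')}+\sin\gamma\cos\gamma'\,e^{i(\eta-\alpha')}.
\end{aligned}
\end{equation}

\section{The critical points $C^{(n)}$}\label{critical}

Fix $n\ge3$ and put $\theta=\pi/n$. Let $y=y_n$ be the unique root in $(0,1)$ of
\[
(\tan^2\theta-1)\,y^3+3y^2=1 .
\]
The sequence $y_n$ increases from $y_3=\frac12$, and $y_n<0.6528$. Define $s$, $a\in(0,\pi/2)$ and $D_n$ by
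\[
s=\tan a=y^{3/2}\tan\theta,\qquad D_n=2\sin a .
\]
In particular $D_3=\sqrt{12/11}$. For $n=4,5$ the corresponding radii are $0.67149\ldots$ and $0.4814\ldots$\,.

We use the abbreviations
\begin{gather*}
J=1+2y,\qquad K=1+y-y^2,\qquad G=1+2y-y^2,\\
U=\sqrt{(1+y)K},\qquad H=U^2+yJ,\qquad \chi_j=(-1)^j .
\end{gather*}
The equation for $y$ reads $s^2=1-3y^2+y^3$. The following identities are used throughout:
\begin{gather*}
1+s^2=(1-y)(G+1),\qquad s^2+y^2=(1-y)K,\qquad J-s^2K=yG^2,\\
U^2+y^3=J,\qquad \sin\theta=\frac{s}{(1-y)\sqrt J},\qquad \cos\theta=\frac{y^{3/2}}{(1-y)\sqrt J}.
\end{gather*}
Define acute angles $\Gamma_1>\Gamma_2$ by
\[
\cos\Gamma_1=\sqrt{\frac yJ},\quad \sin\Gamma_1=\sqrt{\frac{1+y}J},\quad
\cos\Gamma_2=G\sqrt{\frac yJ},\quad \sin\Gamma_2=s\sqrt{\frac KJ},
\]
and put
\[
\gamma_j=\tfrac12(\Gamma_2-\chi_j\Gamma_1),\qquad q_j=\cos\gamma_j\,e^{\qj a}+\sin\gamma_j\,\qk,\qquad b_j=q_jq_{j+1}.
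\]
By (\ref{product}), the components of $b_j$ are
\begin{gather*}
g_0=\cos^2a\cos\Gamma_2-\sin^2a\cos\Gamma_1,\qquad g_1=\chi_j\sin a\sin\Gamma_1,\\
g_2=\sin a\cos a\,(\cos\Gamma_1+\cos\Gamma_2),\qquad g_3=\cos a\sin\Gamma_2 .
\end{gather*}
That is,
\begin{equation}\label{bj}
b_j=\cos\theta+\sin\theta\,(\chi_jX\qi+\sqrt y\,\qj+Z\qk),\quad X^2=\frac{1-y^2}{G+1},\quad Z^2=\frac{(1-y)K}{G+1},
\end{equation}
with $X,Z>0$.

Let $Q_0=1$ and $Q_{j+1}=Q_jq_j$. Then $Q_{j+2}=b_0Q_j$ and $Q_{j+2n}=-Q_j$. The corresponding lines $\ell_j$, $j\in\mathbb Z/2n$, form the configuration $C^{(n)}$. It is invariant under the rotation $b_0$, of angle $2\pi/n$.

\begin{proposition}\label{config}
We have $D(C^{(n)})=D_n$. The minimum is attained exactly at the $4n$ pairs $(\ell_j,\ell_{j+1})$ and $(\ell_j,\ell_{j+2})$. No two lines of $C^{(n)}$ are parallel.
\end{proposition}

\begin{proof}
The relative position of $\ell_j$ and $\ell_{j+2m}$ is $b_j^m$. By (\ref{bj}) and Lemma \ref{basic}(iii), their distance is $D_n$ for $m=\pm1$, and it increases with $\sin^2m\theta$.

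All directions $\xi_j$ make the same acute angle $\arccos\sqrt y$ with the axis of $b_0$, so no two of them are opposite. The positions of the odd lines relative to $\ell_0$ are $b_0^mq_0$. They are equally spaced on the great circle through the consecutive points $\bar q_1$ and $q_0$. On this circle $g_1=0$, so $d=2|\sin\alpha|$, and $d-D_n$ has the sign of $g_2^2-s^2g_0^2$. This quadratic form vanishes at $\bar q_1$ and $q_0$. It is negative between them, since $g_2$ changes sign there. Hence it is positive at the other odd lines.

It remains to exclude equal directions. Let $\phi$ be the difference of the longitudes of $\xi_1$ and $\xi_0$. Then
\[
2y+2(1-y)\cos\theta\cos(\phi-\theta)=\cos2\gamma_0+\cos2\gamma_1=2yG/J,
\]
so $\cos(\phi-\theta)=(y-1)\cos\theta$. If two directions coincide, then $\phi\in2\theta\mathbb Z$. In that case $y=1+\cos m\theta/\cos\theta$ with $m$ odd, which is a totally real algebraic integer. Each conjugate $y'$ satisfies, for some real $\theta'$,
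\[
y'^3=(1+2y')\cos^2m\theta'=(1-y')^2(1+2y')\cos^2\theta'.
\]
The first equality gives $-1\le y'<2$, and the second excludes $1<y'<2$. Since $0<y<1$, the norm of $y$ is a nonzero integer of modulus less than $1$, which is absurd.
\end{proof}

\subsection{Main maximality results}

\begin{theorem}\label{mainlocal}
For $n=3,4,5$, the configuration $C^{(n)}$ is a strict local maximum of $D$, modulo rotations, in the space of all $2n$-tuples of tangent lines. For every $n\ge6$, each neighborhood of $C^{(n)}$ contains configurations with $D>D_n$.
\end{theorem}

Consider a configuration of $2n$ lines with $D>0$ that is invariant under a rotation of order $n$ about a unit vector $z$. It consists of two orbits of $n$ lines. Indeed, a tangent line with a nontrivial stabilizer passes through $\pm z$, and it would meet its image.

The \emph{handedness} of an orbit is the sign of $(z\cdot\xi)(z\cdot\nu)$. It tells which way the orbit twists around the axis. The two orbits of a pinwheel are exchanged by a half-turn, so they have the same handedness.

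\begin{theorem}\label{mainglobal}
Let $\mathbf m$ be a configuration of $2n$ tangent lines invariant under a rotation of order $n\ge3$. If $n\ge4$, assume that its two orbits do not have opposite handedness. Then $D(\mathbf m)\le D_n$, with equality only if $\mathbf m$ is congruent to $C^{(n)}$.

In particular, $C^{(3)}$ is congruent to $\Cm$. It is the unique global maximum of $D$ among all configurations of six lines with a symmetry of order three.
\end{theorem}

By (\ref{bj}), the two orbits of $C^{(n)}$ are exchanged by a half-turn. So $C^{(n)}$ is the best pinwheel.

\subsection{Eight and ten cylinders}

The radius $0.67149\ldots$ of $C^{(4)}$ is the best known lower bound for $R_8$, see \cite[Table 1]{G}. Theorem \ref{mainlocal} shows that no small deformation improves it.

On the other hand, $R_{10}>0.5198$ by \cite{MRS}. So $C^{(5)}$ is the best pinwheel and a strict local maximum, but it is not a global maximum. These two properties alone therefore cannot settle the conjecture on $\Cm$.

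\section{Proof of Theorem \ref{mainglobal}}\label{symmetric}

Assume $D(\mathbf m)\ge D_n$. Choose a line $S_i$ in each orbit, $i=1,2$, and write
\[
z_i=\bar S_izS_i=X_i\qi+Y_i\qj+Z_i\qk .
\]
Consecutive lines of the $i$-th orbit have relative position $\cos\theta+z_i\sin\theta$. They do not meet, so $Y_i\ne0$, and we orient the lines so that $Y_i>0$. The handedness is then the sign of $Z_i$.

\subsection{Distances between the orbits}

The quaternions $g(\Delta)=\bar S_1e^{z\Delta}S_2$ form the unit circle of the plane $\{g: z_1g=gz_2\}$. On this circle
\[
g_2^2\cos^2a-g_0^2\sin^2a=A+B\cos(2\Delta-\Delta_0),\qquad B\ge0 .
\]
By Lemma \ref{basic}(i), this expression is nonnegative for $\Delta\in\theta\mathbb Z$. Therefore $A\ge B\cos\theta$, that is, $A\ge\cot\theta\sqrt{B^2-A^2}$.

The orthogonal projection onto the plane is $g\mapsto\frac12(g-z_1gz_2)$. Put $w=X_1X_2+Z_1Z_2$. The projections of $1$ and $\qj$ have squared lengths $\frac12(1+Y_1Y_2\pm w)$ and scalar product $\frac12(X_1Z_2-Z_1X_2)$. Their Gram determinant is thus $\frac14(Y_1+Y_2)^2$. Taking the trace and the determinant of our quadratic form, we find
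\[
4A=(1+Y_1Y_2)\cos2a-w,\qquad 4\sqrt{B^2-A^2}=(Y_1+Y_2)\sin2a .
\]
Hence
\begin{equation}\label{cross}
(1+Y_1Y_2)\cos2a-w-(Y_1+Y_2)\cot\theta\sin2a\ge0 .
\end{equation}

\subsection{Equal handedness}

Suppose $Z_1Z_2\ge0$. After a reflection we may assume $Z_1,Z_2\ge0$. Put $v=Y_1Y_2$ and $\Sigma=Y_1+Y_2$, so that $2\sqrt v\le\Sigma\le1+v$. Write $(X_i,Z_i)=\sqrt{1-Y_i^2}\,(\sin\varphi_i,\cos\varphi_i)$.

If both $Y_i<1$, then Lemma \ref{basic}(iii) and the Cauchy--Schwarz inequality give
\begin{equation}\label{own}
\cos\varphi_i\ge\sin a\sqrt{1+\frac{\cot^2\theta}{Y_i^2}},\qquad
\cos\varphi_1\cos\varphi_2\ge\sin^2a\Bigl(1+\frac{\cot^2\theta}v\Bigr).
\end{equation}
Also,
\[
-w=\sqrt{(1+v)^2-\Sigma^2}\,\bigl(\cos(\varphi_1+\varphi_2)-2\cos\varphi_1\cos\varphi_2\bigr).
\]
So (\ref{cross}) implies $\Lambda(\Sigma)\ge0$, where
\[
\Lambda(\Sigma)=(1+v)\cos2a+\mu\sqrt{(1+v)^2-\Sigma^2}-\Sigma\cot\theta\sin2a
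\]
and $\mu=1-2\sin^2a\,(1+v^{-1}\cot^2\theta)$. The same conclusion holds if some $Y_i=1$, because then $w$ and the square root both vanish.

Using $s\cot\theta=y^{3/2}$ and $1-s^2+y^3=3y^2$, we obtain
\[
\Lambda(2\sqrt v)=2\cos^2a\,\Bigl(3y^2-\frac{y^3}v-2y^{3/2}\sqrt v\Bigr)\le0 .
\]
This is the inequality between the arithmetic and geometric means, and equality holds only for $v=y$. The case $v=1$ shows that $\cos2a<\cot\theta\sin2a$. Hence $\Lambda(1+v)<0$ for every $v$.

The function $\Lambda$ is strictly decreasing if $\mu\ge0$, and convex if $\mu<0$. In both cases $\Lambda(\Sigma)\ge0$ forces $\Sigma=2\sqrt v$ and $v=y$, with equality in all the estimates above.

Thus $Y_1=Y_2=\sqrt y$ and $\varphi_1=-\varphi_2$, and (\ref{own}) determines $|\varphi_i|$. Moreover $A=B\cos\theta$, which fixes the rotation of one orbit relative to the other. There is only one such configuration up to congruence. By Proposition \ref{config}, it is $C^{(n)}$.

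\subsection{Opposite handedness}

Let $n=3$ and $Z_1Z_2<0$. We derive a contradiction from $D>1$.

Put $Y_i=\cos\psi_i$ with $0<\psi_i<\pi/2$. Number the orbits so that $\lambda=\tan\psi_2/\tan\psi_1\le1$. Take a line from each orbit, and let $\phi$ be the difference of the longitudes of their directions. From
\[
(1-Y_i^2)\,\nu_i=Z_i(z-Y_i\xi_i)+X_i\,z\times\xi_i
\]
we get
\[
\nu_1\cdot\xi_2=Z_1Y_2\,(1-\lambda e_1),\qquad \nu_2\cdot\xi_1=Z_2Y_1\,(1-e_2/\lambda).
\]
Here $e_i=\cos\phi+\tau_i\sin\phi$, and the constants $\tau_i$ satisfy $|\tau_i|=|X_i/(Y_iZ_i)|$.

Lemma \ref{basic}(ii), applied within each orbit, gives $|\tau_i|<\sqrt3$. Applied between the orbits, it gives
\begin{equation}\label{signs}
(1-\lambda e_1)(1-e_2/\lambda)<0\qquad\text{whenever }\phi\not\equiv0 .
\end{equation}

The three values of $\phi$ differ by $120^\circ$. After a possible change of the signs of $\phi$ and $\tau_i$, one of them is $120^\circ+\epsilon$ with $0\le\epsilon\le60^\circ$. At this value $e_i\le2\cos(60^\circ+\epsilon)$ and $e_1<1$. So (\ref{signs}) gives
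\[
\lambda<e_2\le2\cos(60^\circ+\epsilon).
\]
In particular $\epsilon<30^\circ$ and $\tau_2>0$. At the next value, $240^\circ+\epsilon$, we therefore have $e_2<0$, and (\ref{signs}) gives
\[
1/\lambda<e_1\le2\cos(60^\circ-\epsilon).
\]
Multiplying the two inequalities, we obtain $1<4\cos^2\epsilon-3$, a contradiction. Theorem \ref{mainglobal} is proved.

\section{Variation of distances around $C^{(n)}$}\label{second}

Modulo rotations, the configurations near $C^{(n)}$ form the manifold $\mathcal M$ of sequences of relative positions $q_j=\bar Q_jQ_{j+1}$ with $q_0\cdots q_{2n-1}=-1$. Its dimension is $6n-3$. We study the $4n$ analytic functions
\[
f_j=\log\frac{d(\ell_j,\ell_{j+1})}{D_n},\qquad \tilde f_j=\log\frac{d(\ell_j,\ell_{j+2})}{D_n}.
\]
Consider a smooth curve in $\mathcal M$, with parameter $t$, that starts at $C^{(n)}$. Along it write
\begin{gather*}
q_j=\cos\gamma_j\,e^{\qj\alpha_j}+\sin\gamma_j\,e^{\qj\eta_j}\qk,\qquad p_j=\eta_j\sin^2\gamma_j,\\
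b_j=q_jq_{j+1}=\cos\theta_j+\sin\theta_j\,(X_j\qi+Y_j\qj+Z_j\qk),\\
\theta_j=\theta+w_j\sin\theta\cos\theta,\qquad Y_j=\sqrt y\,(1+\varepsilon_j).
\end{gather*}
The initial value of $\cot\gamma_j$ is
\[
\kappa_j=-\frac{\chi_j\sqrt{1+y}+s\sqrt K}{y^{3/2}(2-y)}.
\]
With $M=1+y+s^2K$, we have
\begin{equation}\label{kappa}
\kappa_j^2=\frac{M+2\chi_jsU}{y^3(2-y)^2},\qquad \kappa_j\kappa_{j+1}=-\frac{G+1}{y(2-y)}.
\end{equation}

\subsection{Two expansions of one function}

For a unit quaternion $g$ put
\[
\E(g)=g_1^2+(g_2\cos a-g_0\sin a)^2-\sin^2a .
\]

\begin{lemma}\label{expansions}
Suppose that $f_j=O(t^2)$ for all $j$. Then
\begin{align}
\E(b_j)&=(p_{j+1}-p_j)\sin2a+O(t^2),\label{E1}\\
\sum_j\E(b_j)&=4\sin^2a\sum_jf_j\cos^2\gamma_j+\cos^2a\sum_jI_j+O(t^3),\label{E2}\\
\E(b_j)&=y^2\cos^2a\sin^2\theta\,\bigl(2(2-y)w_j+T_j\bigr)\notag\\
&\qquad-2Z^2\sin^2\theta\,\tilde f_j+O(|t|^3+|t\tilde f_j|),\label{E3}
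\end{align}
where
\begin{align*}
I_j&=(1-s^2)(p_{j+1}-p_j)^2+2(\kappa_j^2+s^2\kappa_j^4)p_j^2+2(1+s^2)\kappa_j\kappa_{j+1}p_jp_{j+1},\\
T_j&=\bigl(2(2-y)\cos^2\theta-1+y\bigr)w_j^2-2w_j\varepsilon_j-3\varepsilon_j^2 .
\end{align*}
\end{lemma}

\begin{proof}
We omit the index $j$ and mark the index $j+1$ by a prime. By (\ref{product}), for $g=b_j$,
\begin{align*}
g_1&=\cos\gamma\sin\gamma'\sin(\alpha+\eta')+\sin\gamma\cos\gamma'\sin(\eta-\alpha'),\\
g_2\cos a-g_0\sin a&=\cos\gamma\cos\gamma'\sin(\alpha+\alpha'-a)-\sin\gamma\sin\gamma'\sin(\eta-\eta'-a).
\end{align*}
If $\alpha=\alpha'=a$ and $\eta=\eta'=0$, these equal $\sin a\sin(\gamma'-\gamma)$ and $\sin a\cos(\gamma'-\gamma)$. So in that case $\E=0$ for \emph{all} $\gamma,\gamma'$.

By (\ref{dist}), $\alpha-a=s(f+\eta^2/2)+O(t^4)$. Expanding in $\alpha-a$, $\alpha'-a$, $\eta$, $\eta'$ only, we get
\begin{align*}
\E={}&\sin2a\,\bigl[(\alpha-a)\cos^2\gamma+(\alpha'-a)\cos^2\gamma'+p'-p\bigr]\\
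&+\cos2a\,(\eta^2\sin^2\gamma+\eta'^2\sin^2\gamma')\\
&+2\eta\eta'\sin\gamma\sin\gamma'\,(\cos\gamma\cos\gamma'-\cos2a\sin\gamma\sin\gamma')+O(t^3).
\end{align*}
This gives (\ref{E1}). In the sum over $j$ the terms $p'-p$ cancel exactly, and (\ref{E2}) follows.

For the other expansion, start from
\[
\E(b_j)=\sin^2\theta_j\,\bigl(\cos^2a-Y_j^2\sin^2a-Z_j^2-Y_j\cot\theta_j\sin2a\bigr).
\]
By Lemma \ref{basic}(iii),
\[
Z_j^2=e^{2\tilde f_j}\sin^2a\,(1-Y_j^2)(1+Y_j^{-2}\cot^2\theta_j).
\]
Put $\cot\theta_j=(1+\tau)\cot\theta$. Apart from the term with $\tilde f_j$, the expression for $\E(b_j)$ becomes
\[
y^2\cos^2a\sin^2\theta_j\Bigl(3-y+y(1+\tau)^2-\frac{(1+\tau)^2}{(1+\varepsilon)^2}-2(1+\tau)(1+\varepsilon)\Bigr).
\]
The bracket equals $-2(2-y)\tau-(1-y)\tau^2+2\tau\varepsilon-3\varepsilon^2+O(t^3)$. Finally,
\[
\tau=-w+w^2\cos^2\theta+O(t^3),\qquad \sin^2\theta_j=\sin^2\theta\,(1+2w\cos^2\theta)+O(t^2).
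\]
This gives (\ref{E3}).
\end{proof}

\subsection{The closing condition}

The even lines form a closed polygon in $SO(3)$, and so do the odd lines. The next lemma applies to each of them. A dot denotes the derivative at $t=0$.

\begin{lemma}\label{closing}
Let $S_0,\dots,S_n=-S_0$ be unit quaternions depending smoothly on $t$. Suppose that $\bar S_mS_{m+1}=\cos\vartheta_m+\mathbf u_m\sin\vartheta_m$, where $\vartheta_m=\theta$ and $\mathbf u_m=\mathbf u$ at $t=0$. Identify $\mathbb R+\mathbb R\mathbf u$ with $\mathbb C$, choose a unit vector $\mathbf e\perp\mathbf u$, and write
\[
\dot{\mathbf u}_m=v_m\mathbf e,\qquad v_m=\sum_{k\bmod n}\hat v_ke^{2ikm\theta}.
\]
Then $\hat v_{-1}=0$ and
\[
\sum_m\vartheta_m=\pi+t^2\,\frac{n\sin\theta}2\sum_{k\ne-1}\frac{\sin k\theta}{\sin(k+1)\theta}\,|\hat v_k|^2+O(t^3).
\]
The conditions $\hat v_{-1}=0$ and $\sum\dot\vartheta_m=0$ are the only first-order conditions for closing.
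\end{lemma}

\begin{proof}
After a rotation we can write $S_m=(e^{ix_m}+\zeta_m\mathbf e)/\sqrt{1+|\zeta_m|^2}$. Here $x_m=m\theta$ and $\zeta_m=0$ at $t=0$, while $x_n=x_0+\pi$ and $\zeta_n=-\zeta_0$ for all $t$. Multiplying out, we find
\begin{gather*}
v_m\sin\theta=e^{-im\theta}(\dot\zeta_{m+1}-e^{-i\theta}\dot\zeta_m),\\
\vartheta_m=x_{m+1}-x_m+\frac{\frac12(|\zeta_m|^2+|\zeta_{m+1}|^2)\cos\theta-\operatorname{Re}\zeta_m\bar\zeta_{m+1}}{\sin\theta}+O(t^3).
\end{gather*}
Expand $\dot\zeta_m=\sum_kc_ke^{i(2k+1)m\theta}$. Then $|\hat v_k|\sin\theta=2|c_k\sin(k+1)\theta|$. The $k$-th mode contributes $2nt^2|c_k|^2\sin k\theta\sin(k+1)\theta/\sin\theta$ to $\sum\vartheta_m$. This proves the formula. The last assertion holds because closing is a condition of codimension three.
\end{proof}

\subsection{Variation of distances in the first order}

Let $\mathcal K\subset T\mathcal M$ be the common kernel of the $4n$ differentials. In this subsection $p_j,w_j,\varepsilon_j$ stand for their derivatives at $t=0$.

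The equations $df_j=0$ say that $\dot\alpha_j=0$. With this condition, (\ref{product}) gives, for $g=b_j$,
\begin{align*}
\dot g_0&=-\cos^2a\sin\Gamma_2\,(\dot\gamma_j+\dot\gamma_{j+1})+\chi_j\sin^2a\sin\Gamma_1\,(\dot\gamma_{j+1}-\dot\gamma_j),\\
\dot g_2&=-\sin a\cos a\,\bigl[\sin\Gamma_2\,(\dot\gamma_j+\dot\gamma_{j+1})+\chi_j\sin\Gamma_1\,(\dot\gamma_{j+1}-\dot\gamma_j)\bigr]\\
&\qquad+\tfrac12(\cos\Gamma_2-\cos\Gamma_1)\bigl[(1+\kappa_j^2)p_j-(1+\kappa_{j+1}^2)p_{j+1}\bigr].
\end{align*}
On the other hand, $\dot g_0=-w_j\sin^2\theta\cos\theta$ and $\dot g_2=\sqrt y\sin\theta\,(w_j\cos^2\theta+\varepsilon_j)$. We replace $\dot\gamma_j$ by its nonzero multiple
\[
h_j=\frac{\sqrt y\,(2-y)}{G+1}\bigl(\sqrt K+\chi_js\sqrt{1+y}\bigr)\dot\gamma_j .
\]
The two equations become
\begin{align*}
w_j&=\frac{(1-y)^2J}{sy^2(2-y)}\,(h_j+h_{j+1}),\\
w_j\cos^2\theta+\varepsilon_j&=-\frac{s(h_j+h_{j+1})+\chi_jU(1-y)(h_{j+1}-h_j)}{y^3(2-y)}\\
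&\quad-\frac{(1-y)\bigl[(1+y-2y^2+y^3)(p_{j+1}-p_j)-\chi_jsU(p_j+p_{j+1})\bigr]}{sy^2(2-y)}.
\end{align*}
Comparing (\ref{E1}) with (\ref{E3}), we see that $d\tilde f_j=0$ if and only if
\[
h_j+h_{j+1}=p_{j+1}-p_j .
\]
The solutions of these $2n$ equations are parameterized bijectively by real sequences $(F_j)_{j\in\mathbb Z/2n}$:
\[
p_j=L(F_j+F_{j-1}),\qquad h_j=L(F_j-F_{j-1}),\qquad L=\frac{y^3(2-y)}{2(1-y)}.
\]
In terms of
\[
A_j=\frac{1-y}{2s}(F_{j+1}-F_{j-1}),\qquad
B_j=\chi_j\Bigl(\frac{1-y}2(F_{j+1}+F_{j-1})-(1+y)F_j\Bigr),
\]
the formulas above reduce to
\begin{equation}\label{weps}
w_j=yJA_j,\qquad \varepsilon_j=-UB_j-HA_j .
\end{equation}

We next compute the quantity $v$ of Lemma \ref{closing}. Write $X_j/Z_j=\tan\varphi_j$. By Lemma \ref{basic}(iii), the equation $d\tilde f_j=0$ gives
\[
\dot\varphi_j=\frac{\chi_jy^2(w_j+\varepsilon_j)}{(1-y)U}.
\]
Let $\mathbf e$ point in the direction of increasing $Y_j$. Then $\mathbf u\times\mathbf e$ points in the direction of decreasing $\varphi_j$, and
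\begin{equation}\label{vj}
\begin{aligned}
v_j&=\sqrt{\frac y{1-y}}\,\varepsilon_j-i\sqrt{1-y}\,\dot\varphi_j\\
&=-\sqrt{\frac y{1-y}}\,(U-i\chi_jy^{3/2})\Bigl(B_j+\bigl(U(1+y)+i\chi_jy^{5/2}\bigr)A_j\Bigr).
\end{aligned}
\end{equation}

Complexify the space of sequences and split it into modes $k=0,\dots,n-1$:
\[
F_j=Fe^{ik\theta j}\ \ (j\text{ even}),\qquad F_j=F'e^{ik\theta j}\ \ (j\text{ odd}).
\]
The modes $k$ and $n-k$ are complex conjugate, so it suffices to treat $0\le k\le n/2$. Put
\[
c=\cos k\theta,\qquad \rho=\frac{\sin k\theta}{\sin\theta},\qquad \delta=\frac{\rho}{\sqrt J}.
\]
For even $j$, the amplitudes of $A_j$ and $B_j$ are $i\delta F'$ and $(1-y)cF'-(1+y)F$. For odd $j$ they are $i\delta F$ and $(1+y)F'-(1-y)cF$.

Consider the Fourier coefficients of the last bracket in (\ref{vj}) at the frequencies $\mp k$. On the even polygon they correspond to
\begin{equation}\label{helicity}
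\bigl((1-y)c\pm y^{5/2}\delta+iU(1+y)\delta\bigr)F'-(1+y)F .
\end{equation}
On the odd polygon one exchanges $F$ with $F'$ and changes the sign of $i$, up to an overall sign.

Now we impose closing. The condition $\sum_{j\text{ even}}w_j=0$ holds automatically by (\ref{weps}). The condition $\hat v_{-1}=0$ is the vanishing of (\ref{helicity}) with the upper sign for $k=1$:
\begin{equation}\label{k1}
F=\bigl((1-y)\cos\theta+iU/\sqrt J\bigr)F'\qquad(k=1).
\end{equation}
The factor here has modulus one. This is one complex condition, so $\dim\mathcal K=2n-2$.

\subsection{Linear dependence of differentials}

It follows that the $4n$ differentials have rank $(6n-3)-(2n-2)=4n-1$.

Take any curve whose velocity lies in $\mathcal K$. Sum (\ref{E3}) over $j$ and compare with (\ref{E2}). This gives
\begin{equation}\label{lagrange}
\sum_j\bigl(4\sin^2a\cos^2\gamma_j\,f_j+2Z^2\sin^2\theta\,\tilde f_j\bigr)=2ny^2\cos^2a\sin^2\theta\;\mathcal Q\,t^2+O(t^3),
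\end{equation}
where $\gamma_j$ may be given its initial value, and
\[
\mathcal Q=2(2-y)W+\langle T_j\rangle-\frac{\langle I_j\rangle}{y^2\sin^2\theta}.
\]
Here the brackets denote the mean over $j$, the forms $T_j$ and $I_j$ are evaluated on the velocity, and $W$ is the coefficient of $t^2$ in the mean of $w_j(t)$.

By Lemma \ref{closing}, $W$ depends only on the velocity. The acceleration of the curve is arbitrary, so the left side of (\ref{lagrange}) has zero differential. We have thus found the unique linear relation between the differentials, and all its coefficients are positive. The form $\mathcal Q$ is a positive multiple of the same combination of the second differentials, restricted to $\mathcal K$.

For $n=3$ the three coefficients are proportional to $23\pm3\sqrt5$ and $10$, in agreement with \cite{OS2}.

\subsection{Relevant quadratic form}

The form $\mathcal Q$ is invariant under $j\mapsto j+2$. So the modes are orthogonal for its Hermitian extension. In the mode $k$ put
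\[
\sigma_0=\tfrac12(|F|^2+|F'|^2),\qquad \sigma_1+i\sigma_2=-F'\bar F .
\]
These numbers are subject only to $\sqrt{\sigma_1^2+\sigma_2^2}\le\sigma_0$. We compute the three terms of $\mathcal Q$ in turn, using $(1-y)^2c^2=(1-y)^2-s^2\delta^2$.

\medskip\noindent\emph{The term $W$.} By Lemma \ref{closing} and (\ref{vj}), the squared moduli of the expressions (\ref{helicity}), averaged over the two polygons, enter $W$ with the weights
\[
\frac{yJ}{4(1-y)\cos\theta}\cdot\frac{\sin k\theta}{\sin(k\mp1)\theta}.
\]
For $k\ne1$ the sum is
\begin{equation}\label{W}
W=\frac{yJ}{1-y}\Bigl(\frac{(1+y)^2\rho^2}{\rho^2-1}\bigl(\sigma_0+(1-y)c\,\sigma_1-U\delta\,\sigma_2\bigr)+yG\rho^2\sigma_0\Bigr).
\end{equation}
For $k=1$ only the lower sign contributes. By (\ref{k1}), the expression (\ref{helicity}) then equals $-2y(1-y)cF'$, and
\begin{equation}\label{W1}
W=\tfrac12y^3(1-y)J\sigma_0,\qquad \sigma_1=-(1-y)c\,\sigma_0,\qquad \sigma_2=U\delta\,\sigma_0 .
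\end{equation}

\medskip\noindent\emph{The term $\langle T_j\rangle$.} By (\ref{weps}),
\begin{align*}
\langle T_j\rangle={}&\Bigl(\bigl(2(2-y)\cos^2\theta-1+y\bigr)y^2J^2+2yJH-3H^2\Bigr)\langle|A_j|^2\rangle\\
&+2U(yJ-3H)\langle\operatorname{Re}A_j\bar B_j\rangle-3U^2\langle|B_j|^2\rangle,
\end{align*}
where
\begin{gather*}
\langle|A_j|^2\rangle=\delta^2\sigma_0,\qquad \langle\operatorname{Re}A_j\bar B_j\rangle=-(1+y)\delta\,\sigma_2,\\
\langle|B_j|^2\rangle=(2+2y^2-s^2\delta^2)\sigma_0+2(1-y^2)c\,\sigma_1 .
\end{gather*}

\medskip\noindent\emph{The term $\langle I_j\rangle$.} We have
\[
|p_j|^2=2L^2(\sigma_0-c\,\sigma_1-\chi_j\sigma_2\sin k\theta),\qquad \langle|p_{j+1}-p_j|^2\rangle=4L^2\sigma_0\sin^2k\theta .
\]
Together with (\ref{kappa}), this gives
\[
\frac{\langle I_j\rangle}{y^2\sin^2\theta}=\Phi\,(\sigma_0-c\,\sigma_1)+\frac{2y^3(2-y)(2+2y-4y^2+y^3)}{(1-y)^2}\,\rho^2\sigma_0-\Psi U\delta\,\sigma_2,
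\]
where
\[
\Phi=2J(1+y)\Bigl(yG+\frac{4s^2K}{y^2(2-y)^2}\Bigr),\qquad
\Psi=\frac{2J}{1-y}\Bigl(y+\frac{2s^2M}{y^2(2-y)^2}\Bigr).
\]

Adding the three terms, we obtain the following formula.

\begin{proposition}\label{form}
Put
\[
V=\frac{2y(2-y)(1+y)^2J}{1-y},\qquad P=\frac{y\,(10+5y-28y^2-y^3+17y^4-5y^5)}{1-y}.
\]
In the mode $k$, where $0\le k\le n/2$ and $k\ne1$,
\begin{equation}\label{Q}
\begin{aligned}
\mathcal Q={}&\frac{V\rho^2}{\rho^2-1}\bigl(\sigma_0+(1-y)c\,\sigma_1-U\delta\,\sigma_2\bigr)
-\bigl(P\rho^2+6U^2(1+y^2)+\Phi\bigr)\sigma_0\\
&+\bigl(\Phi-6U^2(1-y^2)\bigr)c\,\sigma_1+\bigl(2(1+y)(3H-yJ)+\Psi\bigr)U\delta\,\sigma_2 .
\end{aligned}
\end{equation}
For $k=1$ the first term is replaced by $-\frac12y(2-y)V\sigma_0$, and $\sigma_1,\sigma_2$ are given by (\ref{W1}).
\end{proposition}

\section{Local maximum: proof of Theorem \ref{mainlocal}}\label{local}

We use the following test \cite[Theorem 2]{OS2}. Let $m$ analytic functions of at least $m$ variables vanish at a point. Suppose that their differentials there have rank $m-1$, and that the linear relation between them has positive coefficients. Suppose also that the same combination of the second differentials is negative definite on the common kernel of the differentials. Then the point is a strict local maximum of the minimum of the functions.

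Section \ref{second} established the hypotheses on the differentials. So $C^{(n)}$ is a strict local maximum if $\mathcal Q$ is negative definite.

Conversely, suppose that $\mathcal Q$ is positive on some vector of $\mathcal K$, and take a curve with this velocity. The coefficients of $t^2$ in the functions $f_j,\tilde f_j$ have a positive weighted sum, by (\ref{lagrange}). Since the rank is $4n-1$, a change of acceleration can alter these coefficients in any way that preserves the weighted sum. So we can make all of them positive. By Proposition \ref{config}, all other distances are continuous near $C^{(n)}$ and exceed $D_n$ there. Hence $D>D_n$ along the curve for small $t\ne0$.

It remains to find the sign of $\mathcal Q$. The constants are as follows, rounded to the digits shown.
\[
\begin{array}{c|ccccc}
n&y&V&P&\Phi&\Psi\\\hline
3&0.5&13.5&6.281&25.25&25\\
4&0.577350&20.837&6.733&16.797&16.455\\
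5&0.607079&24.614&6.781&13.797&13.369\\
6&0.621924&26.762&6.772&12.332&11.842
\end{array}
\]

\subsection{Six, eight and ten cylinders}

For $k=0$ and any $n$,
\[
\mathcal Q=-\Phi\,(\sigma_0-\sigma_1)-6U^2\bigl((1+y^2)\sigma_0+(1-y^2)\sigma_1\bigr),
\]
which is negative definite.

For $k=1$ and $n=3,4,5$, Proposition \ref{form} gives
\[
\mathcal Q/\sigma_0=-63/8,\qquad -10.63,\qquad -11.90,
\]
respectively. This finishes the case $n=3$.

For $n=4,5$ only the mode $k=2$ remains:
\[
\begin{array}{ll}
n=4:&\mathcal Q=-4.29\,\sigma_0+1.62\,\sigma_2,\\[.3em]
n=5:&\mathcal Q=-8.07\,\sigma_0+6.77\,\sigma_1+2.11\,\sigma_2 .
\end{array}
\]
The coefficients are correct to within $0.01$. Both forms are negative definite, because $\sqrt{\sigma_1^2+\sigma_2^2}\le\sigma_0$ and $\sqrt{6.78^2+2.12^2}<7.11$.

\subsection{Twelve or more cylinders}

Let $n\ge6$. Take $k=2$ and $F=-F'=1$, so that $\sigma_0=\sigma_1=1$ and $\sigma_2=0$. For $n=6$, formula (\ref{Q}) gives $\mathcal Q=-9.18+10.07>0$.

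In general, put $\tau=\tan^2\theta$. For $k=2$ we have $\rho^2=2(1+c)$ and $(1-c)/(1+c)=\tau$. Moreover,
\[
c=\frac{3y^2-1}{(1-y)^2J},\qquad \rho^2-1=\frac{(2y-1)(1+y)^2}{(1-y)^2J}.
\]
So (\ref{Q}) becomes
\[
\frac{\mathcal Q}{\rho^2}=\Theta(y)-P-3U^2(1+y^2\tau)-\frac{\Phi\tau}2,\qquad
\Theta(y)=\frac{2y^2(2-y)(1+y)J}{2y-1}.
\]
We estimate the terms for $0.62\le y\le0.6528$.
\begin{itemize}
\item The function $\Theta$ is decreasing. Indeed, its logarithmic derivative is less than $\frac2y+\frac2J+\frac1{1+y}-\frac2{2y-1}<0$.
\item We have $P<6.8$. Indeed,
\[
(1-y)(6.8-P)=6.8-16.8y-5y^2+28y^3+y^4-17y^5+5y^6 .
\]
This polynomial is convex on the interval, and its value and derivative at $0.62$ are positive.
\item We have $U^2<2.03$, so $3U^2(1+y^2\tau)<6.09+2.6\,\tau$.
\item Since $s^2=\tau y^3$ and $K\le\frac54$, we have $\Phi<7.63\,(1.23+1.8\,\tau)<9.4+13.8\,\tau$.
\end{itemize}
Therefore
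\[
\mathcal Q/\rho^2>\Theta(y)-(12.89+7.3\,\tau+6.9\,\tau^2).
\]
For $n=7,8$ we have $y<0.636$ and $\tau<0.232$. Then $\Theta(y)>15.07$, while the bracket is less than $14.96$.

For $n\ge9$ we have $\tau<0.1325$. Then $\Theta(y)>14.3$, while the bracket is less than $14$.

Thus $\mathcal Q$ takes a positive value for every $n\ge6$. Theorem \ref{mainlocal} is proved.

\subsection{Concluding remark}

By Theorems \ref{mainlocal} and \ref{mainglobal}, a counterexample to $R_6=r_{\mathfrak m}$ would have to lie outside a neighborhood of $\Cm$ and have no symmetry of order three. Our arguments do not exclude such a configuration. For $n\ge4$ we have also left open whether the assumption on handedness in Theorem \ref{mainglobal} can be dropped.

\end{document}
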